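# On Convergence of Adam for Stochastic Convex Optimization: Weight Decay Is Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how well Adam and AdamW, run without projection or clipping, minimize a convex function from bounded stochastic gradients. When the stabilizer $\epsilon$ is small, the answer is governed by the total weight decay $\Lambda\approx\eta\lambda T$. In polylogarithmic dimension, the worst-case error of the best tuning after $T$ steps is $e^{-\Lambda}+T^{-1/2}$ up to logarithmic factors. The lower bound uses one smooth problem that works for all momentum parameters, all standard step-size schedules and every sample path. The upper bound holds for the last iterate and needs no smoothness. Hence the optimal rate is attainable exactly when $\Lambda\ge(\frac12-o(1))\log T$. For Adam itself, where $\Lambda=0$, we show that the best achievable rate is $T^{-\Theta(\sqrt\epsilon)}$. Reaching a small constant accuracy therefore takes $\exp(\Theta(1/\sqrt\epsilon))$ steps in the worst case.

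## 1 Introduction

Adam [12] was introduced with a convergence claim for convex problems
$$\min_{x\in\mathbb R^d}f(x),$$
where $f$ is accessed through stochastic gradients. That claim assumed that the iterates stay in a bounded set, as do the standard regret bounds for AdaGrad [6] and AMSGrad [23]. In practice these methods are run without a projection that would enforce the assumption.

Reddi et al. [23] showed that Adam can fail when the problem is chosen after $(\beta_1,\beta_2)$. Later work showed that tuning repairs this failure [5, 28]. In particular, Hong and Lin [10] proved that, with $\beta_2=1-c/T$, the average squared gradient norm is $\tilde{\mathcal O}(1/\sqrt T)$. Their result allows unbounded gradients and affine variance noise, and it depends only polylogarithmically on $1/\epsilon$.

A small gradient implies a small value of $f-f^*$ only near the minimizer. These results therefore leave the original question open: *does well-tuned Adam minimize convex functions?* A second question concerns AdamW [17], which has largely replaced Adam: *is its weight decay needed for optimization, and how much of it is needed?*

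We answer both questions.

- **Lower bound.** There is a smooth convex problem of dimension $\mathcal O(\log T)$ on which, for small $\epsilon$, no tuning of AdamW does substantially better than ignoring the gradients and applying the weight decay alone (Theorem 3.1).
- **Matching upper bound.** Unmodified AdamW attains this bound until it reaches the statistical limit $\tilde{\mathcal O}(\sqrt{d/T})$ (Theorem 3.2 and Corollary 3.3).
- **Adam without weight decay.** The best rate is $T^{-\Theta(\sqrt\epsilon)}$ (Theorem 4.1). Thus $\epsilon$ enters the exponent of the rate, although it enters the stationarity bound of [10] only through a logarithm.

**Table 1.** Comparison with existing results.

| | Method | Hyper-parameters | Criterion | Result |
|---|---|---|---|---|
| [23] | AMSGrad, projected | tuned | average regret | $\tilde{\mathcal O}(T^{-1/2})$ |
| [9, 23, 25] | Adam | fixed before the problem | regret or value | can fail |
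| [10] | Adam | tuned | squared gradient norm | $\tilde{\mathcal O}(T^{-1/2})$ |
| [13] | AdamW, clipped | tuned | $f-f^*$ | $\tilde{\mathcal O}(T^{-1/2})$ |
| **Cor. 3.3** | AdamW | best tuning | $f-f^*$ | $\tilde\Theta(e^{-\Lambda}+T^{-1/2})$ |
| **Thm. 4.1** | Adam | best tuning | $f-f^*$ | $T^{-\Theta(\sqrt\epsilon)}$ |

**Notations.** We write $[T]=\{1,\dots,T\}$, and $\|\cdot\|$ is the Euclidean norm. Squares, roots and quotients of vectors are coordinate-wise. Logarithms are natural unless a base is shown. The symbols $\tilde{\mathcal O}$ and $\tilde\Theta$ hide powers of $\log T$.

## 2 Problem set up and algorithm

A *problem* consists of a function $f$, an initial point $x_1$ and an oracle $g(x,z)$, which is queried with independent samples $z_t$.

**Assumptions.**

- **(A1)** $f$ is convex and has a minimizer $x^*$ with $\|x_1\|,\ \|x^*\|,\ \|x_1-x^*\|\le1$. We write $f^*=f(x^*)$.
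- **(A2)** $\nabla f(x):=\mathbb E_z\,g(x,z)$ is a subgradient of $f$ at $x$.
- **(A3)** $\|g(x,z)\|\le1$ for all $x$ and $z$.
- **(A4)** $f$ is differentiable and $\nabla f$ is $1$-Lipschitz.

In these units, $\epsilon$ is measured relative to the gradient bound, and step-sizes relative to the initial distance. Under (A1)–(A3), averaged SGD has error $\mathcal O(1/\sqrt T)$.

**Algorithm 1 (AdamW; Adam when $\lambda=0$).** The inputs are $\beta_1,\beta_2\in[0,1)$, $\epsilon>0$, $\lambda\ge0$, and step-sizes $\eta_t>0$ with $\eta_t\lambda<1$. Set $m_0=v_0=0$. For $t=1,\dots,T$, let $g_t=g(x_t,z_t)$ and
$$m_t=\beta_1m_{t-1}+(1-\beta_1)g_t,\qquad v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2,$$
$$\hat m_t=\frac{m_t}{1-\beta_1^t},\qquad\hat v_t=\frac{v_t}{1-\beta_2^t},\qquad x_{t+1}=(1-\eta_t\lambda)x_t-\eta_t\frac{\hat m_t}{\sqrt{\hat v_t}+\epsilon}.$$

We call a schedule *regular* if $\eta_t/t$ is non-increasing. This includes every non-increasing schedule, with or without a linear warm-up. We define
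$$\Pi_t=\prod_{s<t}(1-\eta_s\lambda),$$
and call $\log(1/\Pi_{T+1})$ the *total decay*. For a constant step-size with $\eta\lambda$ small, it is approximately $\eta\lambda T$.

Let $\mathrm{Err}(T,\Lambda,\epsilon,d)$ be the infimum over tunings of the supremum over problems of $\mathbb Ef(x_T)-f^*$. The problems are those in dimension $d$ that satisfy (A1)–(A4). A tuning is any choice of $\beta_1,\beta_2\in[0,1)$, $\lambda\in[0,1]$ and a regular schedule with $\eta_t\le1$, such that the total decay is at most $\Lambda$.

## 3 Convergence of Adam with weight decay

Our main result is the following lower bound. The problem is fixed first, and the hyper-parameters are chosen afterwards.

**Theorem 3.1.** Let $S\ge1$ and $\Lambda\ge0$. Put $K=6(1+\Lambda)$ and $\delta_0=1/(1000K)$, and let $0<\bar\epsilon\le1/(1024K)$. There is a problem satisfying (A1)–(A4), with
$$d\le3\log_4(Se^\Lambda)+3,\qquad x^*=0,\qquad f(x_1)-f^*\le\delta_0,$$
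that has the following property. Run Algorithm 1 with any horizon $T$, any $\beta_1,\beta_2\in[0,1)$, any $\epsilon\in(0,\bar\epsilon]$, any $\lambda\in[0,1]$, and any regular schedule with $\sum_{t\le T}\eta_t\le S$ and total decay at most $\Lambda$. Then, on every sample path,
$$f(x_t)-f^*\ \ge\ \frac23\,\delta_0\,\Pi_t\,\big(Se^\Lambda\big)^{-35\sqrt{K\bar\epsilon}}\qquad\forall t\in[T].\tag{1}$$

A method that discards the gradients and only applies the decay is at $\Pi_tx_1$ at time $t$. By convexity, its error is at most $\Pi_t\delta_0$. So on this problem the gradients improve on that bound by a factor of at most $\frac32(Se^\Lambda)^{35\sqrt{K\bar\epsilon}}$, which is close to $\frac32$ for small $\bar\epsilon$.

The factor $\Pi_t$ can be attained on every convex problem, wherever the minimizer lies.

**Theorem 3.2.** Assume (A1)–(A3), and let $0<\epsilon\le1$ and $0<\Lambda\le T/2$. Put $\alpha=1-e^{-\Lambda/T}$ and choose
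$$\beta_1=\beta_2=1-\alpha,\qquad\eta_t=\sqrt{\alpha/d},\qquad\lambda=\sqrt{\alpha d}.$$
Then the total decay equals $\Lambda$, and
$$\mathbb Ef(x_T)-f^*\le10(1+\Lambda)e^{-\Lambda}+11\sqrt{\frac{d\Lambda}{T}}.$$

The two theorems together determine the worst-case error.

**Corollary 3.3.** There are absolute constants $c,C>0$ with the following property. If $T\ge4$, $0\le\Lambda\le\log T$, $0<\epsilon\le10^{-4}/\log^3T$ and $5\log T+3\le d\le T/\log T$, then
$$c\left(\frac{e^{-\Lambda}}{1+\Lambda}+\frac1{\sqrt T}\right)\le\mathrm{Err}(T,\Lambda,\epsilon,d)\le C\left((1+\Lambda)e^{-\Lambda}+\sqrt{\frac{d\Lambda}T}\right).$$

For polylogarithmic $d$ in this range and $0<a\le\frac12$, the rate $T^{-a+o(1)}$ is therefore attainable if and only if $\Lambda\ge(a-o(1))\log T$. In particular, a polynomial rate requires the decay timescale $1/(\eta\lambda)$ to be shorter than the run by a logarithmic factor.

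## 4 Convergence of Adam without weight decay

When $\lambda=0$, only the stabilizer can produce a rate.

**Theorem 4.1.** Let $T\ge3$, $0<\epsilon\le10^{-4}$ and $d\ge3\log_4T+3$. Then
$$\frac1{9000}\,T^{-86\sqrt\epsilon}\ \le\ \mathrm{Err}(T,0,\epsilon,d)\ \le\ 10\,T^{-\sqrt\epsilon/36}.$$
The upper bound holds in every dimension and for every $\epsilon\le1$. It is attained with $\eta_t=\epsilon T^{-3/4}$, $\beta_1=1-T^{-1/2}$ and any $\beta_2$.

Over all dimensions, the best tuning of Adam thus needs $\exp(\Theta(1/\sqrt\epsilon))$ steps to guarantee accuracy $5\cdot10^{-5}$. AdamW needs $\mathcal O(d)$ steps, whatever the value of $\epsilon\le1$.

**The default stabilizer.** Apply Theorem 3.1 with $\bar\epsilon=10^{-8}$, $\Lambda=0$ and $S=10^{14}$. The resulting problem has dimension $72$. No choice of $\beta_1,\beta_2$ and of regular step-sizes $\eta_t\le1$ lets Adam halve the initial error within $10^{14}$ iterations. SGD with unit step-size halves it within $12000$ steps (Appendix B.4).

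**The setting of [10].** Hong and Lin take $\lambda=0$, $\beta_2=1-c/T$, and $\eta$ and $\epsilon$ of order $T^{-1/2}$. Our problem satisfies their assumptions, so the average squared gradient norm is $\tilde{\mathcal O}(T^{-1/2})$. Yet for large $T$, (1) shows that every iterate keeps at least half of the initial error. Their stationarity theorem thus has no counterpart for function values.

Appendix B.4 extends the lower bound to averaged iterates, to AMSGrad, and to exact subgradients of a non-smooth convex function.

## 5 Related works

### 5.1 Convergence and divergence of Adam

Reddi et al. [23] gave convex counterexamples for fixed momentum parameters. Wang and Klabjan [25] gave unconstrained ones, and Heilman and Mohanty [9] treated projected online Adam for all fixed $(\beta_1,\beta_2)$. These examples exploit the correlation between a gradient and its own normalizer. The effect fades as $\beta_2\to1$ [28], and AMSGrad was designed to suppress it. Our example survives both remedies.

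Stationarity guarantees under weak assumptions appear in [5, 7, 10, 11, 14]. The upper bound in Theorem 4.1 uses the device of [7, 14], in which a long momentum tracks the true gradient.

### 5.2 Adaptive methods on unbounded domains

Orabona and Pál [21] showed that mirror descent with adaptive step-sizes can have linear or worse regret on an unbounded domain. This is the closest precedent for our lower bound, but its losses change adversarially over time.

For a fixed smooth convex objective, AdaGrad-Norm converges without bounded iterates [2, 16], as does coordinate-wise AdaGrad with exact gradients [16, 24]. Ou and Wang [22] recently proved lower bounds for AdaGrad, including a failure in expectation when only the noise variance is bounded. In our example the stochastic gradients themselves are bounded, and the bound holds on every path.

### 5.3 Weight decay

AdamW was proposed in [17] and related to $\ell_\infty$-constrained optimization in [27]. Experiments in [26] identify $1/(\eta\lambda)$, measured in epochs, as the quantity to hold fixed when scaling. Our proof uses the equivalence between weight decay and growing step-sizes from Li and Arora [15].

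The closest work to Theorem 3.2 is that of Kovalev [13]. He analyzes AdamW with clipped updates on convex problems by combining primal averaging [4, 20] with scale-free follow-the-regularized-leader (FTRL) [21]. The FTRL view of Adam is due to Ahn et al. [1], and Liu [3] analyzes Adam on non-smooth non-convex problems. Theorem 3.2 follows the approach of [13], with a regret argument adapted from [21]. It removes the clipping, keeps both corrective terms, and makes the dependence on $\Lambda$ explicit.

We know of no earlier lower bound showing that weight decay is needed under every tuning.

## 6 Proof sketch

**Handing the error from one coordinate to the next.** Suppose the current error $\delta$ is due to a coordinate at distance $R$ from its optimal value. Its slope is about $\delta/R$. If this coordinate carries noise of constant size, its normalizer is of constant size, so it returns slowly.

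A noiseless coordinate has a normalizer close to $\epsilon$ and moves much faster. A tiny slope can push it out to distance $2R$ while lowering $f$ by only $\theta\delta$. Over the same period, the noisy coordinate recovers a fraction of order $\epsilon/\theta$ of its distance. We then switch on the noise in the new coordinate and let it carry the error.

With $\theta\asymp\sqrt\epsilon$, each round doubles the distance and costs only a fraction $\mathcal O(\sqrt\epsilon)$ of the error. After logarithmically many rounds the step-size budget is exhausted.

**Handling all momentum parameters.** We replace each coordinate by a pair with equal slopes and opposite noise. The objective depends only on the mean of the pair. Lemma A.2 shows that the noise slows this mean down without driving it, for all $\beta_1,\beta_2$ and all noise signs.

**Handling weight decay.** The objective is a smoothed maximum of linear forms. In the variables $x_t/\Pi_t$, AdamW becomes Adam with growing step-sizes. The same construction applies, and the error is multiplied by $\Pi_t$.

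**Upper bounds.** If $\eta\lambda=1-\beta_1$, the AdamW iterate is an exponential average of FTRL predictions. Their regret can be bounded without any bound on the domain. Without decay, we show that each doubling of the path length lowers the error by a fraction $\Omega(\sqrt\epsilon)$. If the path stays short, convexity gives fast progress.

## 7 Conclusion

For small $\epsilon$, the progress that AdamW can guarantee on convex problems is determined by its total weight decay. Without decay, the bounded-iterates assumption in the convex analysis of Adam cannot be removed by tuning. With total decay of order $\log T$, the assumption is unnecessary and the rate in $T$ is optimal up to logarithmic factors.

**Limitations.** Our results are worst-case bounds. The hard problem has state-dependent noise and an unbounded set of minimizers, and its dimension grows logarithmically with the step-size budget. We do not claim that one finite-dimensional problem defeats Adam for all horizons. Theorem 3.2 uses a long momentum, and we have not determined whether a constant $\beta_1$ gives the same bound. The constants in the exponents of Theorem 4.1 do not match.

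## A Complementary lemmas

The first lemma is an instance of Nesterov's smoothing [18].

**Lemma A.1.** Let $\ell_0,\dots,\ell_n$ be linear forms, let $\mu_0,\dots,\mu_n>0$, and define
$$f(x)=\max\Big\{\sum_k\big(p_k\ell_k(x)-\tfrac12\mu_kp_k^2\big):\ p\ge0,\ \sum_kp_k\le1\Big\}.\tag{2}$$
Let $p(x)$ be the unique maximizer.

(a) $f$ is convex, and $0=f(0)\le f(x)\le\max\{0,\max_k\ell_k(x)\}$. Its gradient is $\sum_kp_k(x)\nabla\ell_k$, which is Lipschitz with constant $\sum_k\|\nabla\ell_k\|^2/\mu_k$.

(b) Suppose $A:=\ell_k(x)-\mu_k>0$ for some $k$. Then $f(x)\ge A$ and $\sum_jp_j(x)=1$. Moreover, $p_j(x)=0$ whenever $\ell_j(x)\le A$.

*Proof.* Convexity and the two bounds are immediate, and the gradient formula is Danskin's theorem. Let $q=p(x)-p(x')$ and $G=\nabla f(x)-\nabla f(x')$. Adding the optimality conditions at $x$ and $x'$ gives $\sum_k\mu_kq_k^2\le\langle G,x-x'\rangle$. By Cauchy–Schwarz,
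$$\|G\|^2\le\Big(\sum_k\|\nabla\ell_k\|^2/\mu_k\Big)\sum_k\mu_kq_k^2.$$
This proves (a).

For (b), taking $p=e_k$ in (2) gives $f(x)\ge A$. The KKT conditions give $\nu\ge0$ such that $p_j=(\ell_j(x)-\nu)_+/\mu_j$ and $\nu(1-\sum_jp_j)=0$. Since $p_k\le1$, we have $\nu\ge A>0$, and both remaining claims follow. ∎

For $r\le t$, let $\omega_{r,t}^2$ be the weight that $\hat v_t$ puts on steps $r,\dots,t$. Later steps have at least as much weight as earlier ones, so
$$\omega_{r,t}^2=\frac{1-\beta_2^{t-r+1}}{1-\beta_2^t}\ge\frac{t-r+1}t.\tag{3}$$

**Lemma A.2.** Suppose two coordinates receive the gradients $g_s^\pm=\varphi_s\pm\zeta_s$ for $s\le t$. Assume that $|\varphi_s|\le a\le\frac1{16}$, that $\zeta_s=0$ for $s<r$, and that $|\zeta_s|=\frac12$ for $r\le s\le t$. Let $q^\pm$ be their values of $\hat m_t/(\sqrt{\hat v_t}+\epsilon)$. Then
$$\left|\frac{q^++q^-}2\right|\le\frac{5a}{\omega_{r,t}}.$$

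*Proof.* Write $\omega=\omega_{r,t}$. As functions of a scalar gradient sequence, $\hat m_t=M(g)$ is a convex combination and $\sqrt{\hat v_t}=N(g)$ is a weighted $\ell_2$ seminorm. Put $b_\pm=N(g^\pm)+\epsilon$. Since $|g_s^\pm|\ge\frac7{16}$ for $s\ge r$, we have $b_\pm\ge\frac7{16}\omega$.

Flip the sign of $g_s^-$ for all $s\ge r$. This does not change $N(g^-)$. The new sequence differs from $g^+$ by $0$ for $s<r$ and by $2\varphi_s$ for $s\ge r$. The triangle inequality therefore gives $|b_+-b_-|\le2a\omega$.

Now use the identity
$$\frac{q^++q^-}2=\frac{M(\varphi)}2\Big(\frac1{b_+}+\frac1{b_-}\Big)+\frac{M(\zeta)}2\cdot\frac{b_--b_+}{b_+b_-}.$$
As $|M(\varphi)|\le a$ and $|M(\zeta)|\le\frac12$, its absolute value is at most $(\frac{16}7+\frac{128}{49})a/\omega\le5a/\omega$. ∎

**Lemma A.3.** Consider a regular schedule with total decay at most $\Lambda$. Put $\tilde\eta_s=\eta_s/\Pi_{s+1}$, $U_t=\sum_{s<t}\tilde\eta_s$ and $K=6(1+\Lambda)$. Then, for $r\le t\le T$,
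$$\frac1{\Pi_t}=1+\lambda U_t\qquad\text{and}\qquad\sum_{s=r}^{t-1}\frac{\tilde\eta_s}{\omega_{r,s}}\le KU_t.$$

*Proof.* The identity follows by summing $1/\Pi_{s+1}-1/\Pi_s=\lambda\tilde\eta_s$.

We next show that
$$s\tilde\eta_s\le2(1+\Lambda)U_{s+1}.\tag{4}$$
Let $\Sigma=\sum_{j\le s}\eta_j$. Regularity gives $\eta_j\ge j\eta_s/s$, so $s\eta_s\le2\Sigma$. This proves (4) when $\lambda=0$. When $\lambda>0$, we have $e^{-\Lambda}\le\Pi_{s+1}\le e^{-\lambda\Sigma}$, and hence
$$\lambda\Pi_{s+1}U_{s+1}=1-\Pi_{s+1}\ge\frac{\lambda\Sigma}{1+\lambda\Sigma}\ge\frac{\lambda s\eta_s}{2(1+\Lambda)}.$$
This is (4).

By (3), the terms of the sum with $s\ge2r$ contribute at most $\sqrt2\,U_t$. By (3) and (4), the remaining terms contribute at most
$$2(1+\Lambda)U_t\sum_{s=r}^{2r-1}\frac1{\sqrt{s(s-r+1)}}\le4(1+\Lambda)U_t.\qquad∎$$

## B Proof of Theorem 3.1

### B.1 The hard problem

**Parameters.** Let $n=\lfloor\log_4(Se^\Lambda)\rfloor$ and $R_k=2^{k-1}$. Set
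$$\theta_k=\max\{2^{-k}/50,\ 8\sqrt{K\bar\epsilon}\}\quad(0\le k<n),\qquad\theta_n=1/25.$$
All $\theta_k$ are at most $\frac14$. Starting from $\delta_0=1/(1000K)$, define
$$\delta_{k+1}=(1-3\theta_k)\delta_k,\qquad a_k=\frac{\delta_k}{R_k}\quad(0\le k\le n),\qquad\tau_k=\frac{\theta_{k-1}\delta_{k-1}}{3R_k}\quad(1\le k\le n).$$
Since $\delta_k\ge\delta_{k-1}/4$, we have $\tau_k\le a_k/2$. Also $a_k/2\le\delta_0\le\frac1{16}$.

The rescaled time at which stage $k$ ends will be bounded by
$$\Gamma_k=R_{k+1}\Big(1+\frac{\bar\epsilon}{\tau_{k+1}}\Big)\quad(k<n),\qquad\Gamma_n=Se^\Lambda.$$
We claim that, for $0\le k\le n$,
$$\Gamma_k\ge2^k\qquad\text{and}\qquad\tfrac52K\delta_k\Gamma_k\le\theta_kR_k^2.\tag{5}$$
The first inequality is clear. For the second, if $k<n$ then
$$\tfrac52K\delta_k\Gamma_k\le\frac{2^k}{400}+\frac{30K\bar\epsilon R_k^2}{\theta_k},$$
and each term on the right is at most $\frac12\theta_kR_k^2$ by the choice of $\theta_k$. If $k=n$, then $\frac52K\delta_n\Gamma_n\le4^{n+1}/400=\theta_nR_n^2$.

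**Objective.** The dimension is $d=3n+3$. The coordinates are:

- a pair $(u_k,w_k)$ for each $0\le k\le n$;
- a flag $c_k$ for each $1\le k\le n$;
- one further coordinate $h$, which records the decay.

The initial point has $u_0=w_0=h=\frac12$ and all other coordinates zero. Put $\bar u_k=(u_k+w_k)/2$. Let $f$ be given by (2), with
$$\ell_k(x)=a_k\bar u_k-\sum_{j>k}\tau_j(u_j+w_j+c_j),\qquad\mu_k=\frac{\theta_k\delta_k}{\min\{2\Gamma_k,e^\Lambda\}}.$$

**Oracle.** The *stage* $k(x)$ is the largest $j\in[n]$ with $c_j\ge2hR_j$, or $0$ if there is no such $j$. With $z$ uniform on $\{-1,1\}$, set
$$g(x,z)=\nabla f(x)+\frac z2\big(e_{u_{k(x)}}-e_{w_{k(x)}}\big).$$

**Lemma B.1.** This problem satisfies (A1)–(A4), with $x^*=0$, $f^*=0$ and $f(x_1)\le\delta_0$.

*Proof.* Assumption (A1) and the bound on $f(x_1)$ follow from Lemma A.1, and (A2) is clear.

For $j>k$ we have $\tau_j\le\delta_k/(12R_j)$. Hence
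$$\|\nabla\ell_k\|^2=\frac{a_k^2}2+3\sum_{j>k}\tau_j^2\le a_k^2.$$
Thus $\|\nabla f\|\le2\delta_0$ and $\|g\|\le2\delta_0+1/\sqrt2\le1$, which is (A3).

By Lemma A.1 and (5), the Lipschitz constant of $\nabla f$ is at most
$$\sum_k\frac{\delta_k\min\{2\Gamma_k,e^\Lambda\}}{\theta_kR_k^2}\le\frac2{5K}\sum_{k\ge0}\min\{2,e^\Lambda2^{-k}\}\le\frac2{5K}\Big(\frac{2\Lambda}{\log2}+4\Big)<1.\qquad∎$$

### B.2 Tracking the trajectory

The next proposition allows slightly more general perturbations than the oracle produces.

**Proposition B.2.** Let the hyper-parameters be as in Theorem 3.1, and write $k_t=k(x_t)$. Suppose that Algorithm 1 receives
$$g_t=\nabla f(x_t)+\sum_{j\le k_t}\zeta_{t,j}(e_{u_j}-e_{w_j}),\qquad|\zeta_{t,k_t}|=\tfrac12.$$
Then $f(x_t)\ge\Pi_t\delta_{n+1}$ for all $t\in[T]$.

*Proof.* A tilde denotes division by $\Pi_t$. The rescaled iterates satisfy
$$\tilde x_{t+1}=\tilde x_t-\tilde\eta_t\,\frac{\hat m_t}{\sqrt{\hat v_t}+\epsilon}.$$

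The coordinate $h$ always receives gradient zero, so $\tilde h\equiv\frac12$. Hence $k_t$ is the largest $j$ with $\tilde c_j(t)\ge R_j$, or $0$ if there is none. The flag $c_j$ receives the gradient $-\tau_j\sum_{i<j}p_i\le0$. So $\tilde c_j$ is non-decreasing in time, and therefore $k_t$ is too.

We prove by induction on $t$ that
$$\sum_{j\le k_t}p_j(x_t)=1\qquad\text{and}\qquad f(x_t)\ge\Pi_t\delta_{n+1}.\tag{6}$$
Assume (6) at all times $s<t$. Let $k=k_t$, and let $r\le t$ be the first time at which the stage equals $k$.

**Step 1: later coordinates.** If $s<t$ and $j>k_s$, then by (6) each of $u_j,w_j,c_j$ receives exactly the gradient $-\tau_j$ at step $s$. As long as a coordinate has received only this gradient, it has $\hat m=-\tau_j$ and $\hat v=\tau_j^2$. Hence, at time $t$,
$$0\le\tilde u_j=\tilde w_j=\tilde c_j=\frac{\tau_j}{\tau_j+\epsilon}\,U_t<R_j\qquad(j>k).\tag{7}$$
If $k<n$, taking $j=k+1$ gives $U_t\le\Gamma_k$. If $k=n$, then $U_t\le Se^\Lambda=\Gamma_n$ directly.

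By Lemma A.3 and $\lambda\le1$, it follows that $1/\Pi_t\le\min\{2\Gamma_k,e^\Lambda\}$. Consequently,
$$\mu_k/\Pi_t\le\theta_k\delta_k.\tag{8}$$

**Step 2: the current pair.** If $k\ge1$, the argument of Step 1 shows that $u_k=w_k=c_k$ at time $r$. So the rescaled mean of the pair is at least $R_k$ at time $r$. If $k=0$, the same is true by the choice of $x_1$.

The partial derivatives of $f$ in $u_k$ and $w_k$ are equal. They lie in $[-\tau_k,a_k/2]$, where we set $\tau_0=0$. The pair is unperturbed before time $r$, and it is perturbed by $\pm\frac12$ at steps $r,\dots,t-1$. Lemma A.2 with $a=a_k/2$, Lemma A.3 and (5) now give
$$\bar u_k(\tilde x_t)\ge R_k-\frac52a_k\sum_{s=r}^{t-1}\frac{\tilde\eta_s}{\omega_{r,s}}\ge R_k-\frac52a_kK\Gamma_k\ge(1-\theta_k)R_k.\tag{9}$$

**Step 3: comparing the linear forms.** Put $\tilde A=\ell_k(\tilde x_t)-\mu_k/\Pi_t$. By (7)–(9),
$$\tilde A\ge(1-2\theta_k)\delta_k-3\sum_{i>k}\tau_i\tilde c_i,\qquad3\tau_i\tilde c_i\le\theta_{i-1}\delta_{i-1}\quad(i>k).$$
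For $k<j\le n+1$, the definition of the levels gives $\delta_k-\delta_j=3\sum_{i=k}^{j-1}\theta_i\delta_i$. Therefore
$$\tilde A\ge(1-2\theta_k)\delta_k-\sum_{i=k}^{n-1}\theta_i\delta_i\ge\delta_{n+1}>0.$$
For $k<j\le n$, (7) gives $\ell_j(\tilde x_t)\le\delta_j-3\sum_{i>j}\tau_i\tilde c_i$. Hence
$$\tilde A-\ell_j(\tilde x_t)\ge(1-2\theta_k)\delta_k-\sum_{i=k}^{j-1}\theta_i\delta_i-\delta_j\ge0.$$
Multiply both inequalities by $\Pi_t$, and apply Lemma A.1(b) with $A=\Pi_t\tilde A$. This gives (6) at time $t$. ∎

### B.3 Proof of the main result

Lemma B.1 verifies the assumptions, and Proposition B.2 applies to every sample path. It remains to bound $\delta_{n+1}$ from below. Since $1-3\theta\ge e^{-6\theta}$ on $[0,\frac14]$,
$$\frac{\delta_{n+1}}{\delta_0}\ge\frac{22}{25}\exp\Big(-\frac6{25}-48n\sqrt{K\bar\epsilon}\Big)\ge\frac23\,(Se^\Lambda)^{-35\sqrt{K\bar\epsilon}}.$$
The last step uses $n\le\log_4(Se^\Lambda)$ and $48/\log4<35$. This proves (1). ∎

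### B.4 Extensions

**Averaged iterates.** Let $\Lambda=0$, $T\ge2$ and $k=k_T$. By (7) and (9), for all $t\le T$,
$$\bar u_k(x_t)\ge\frac{U_t}{U_T}(1-\theta_k)R_k,\qquad c_j(t)\le\frac{U_t}{U_T}R_j\quad(j>k).$$
As in Step 3, it follows that $\ell_k(x_t)\ge(U_t/U_T)(\delta_{n+1}+\mu_k)$.

Let $\bar x=\sum_t\pi_tx_t$ be a convex combination, and put $\chi=\sum_t\pi_tU_t/U_T$. Taking $p=\chi e_k$ in (2) gives $f(\bar x)\ge\chi^2\delta_{n+1}$. For uniform averaging with a constant step-size, $\chi=\frac12$.

**AMSGrad.** Replace $\hat v_t$ by $\max_{s\le t}v_s/(1-\beta_2^t)$. Its square root is a seminorm that is monotone in the absolute values of the gradients. It is at least $\sqrt{\hat v_t}$, with equality on constant sequences. Lemma A.2 then holds with a value of $\omega_{r,t}$ that is no smaller, so Theorem 3.1 is unchanged.

**Exact subgradients.** Let $F=f+\frac12\sum_j|u_j-w_j|$. For $j\le k_t$, choose $\zeta_{t,j}=\frac12\operatorname{sign}(u_j-w_j)$, with $\operatorname{sign}0=1$. By (7), $u_j=w_j$ for $j>k_t$. So $g_t$ is a subgradient of $F$ at $x_t$, and $\|g_t\|_\infty\le1$. Since $F\ge f$ and $F(0)=0$, the bound (1) holds for $F$ with no randomness.

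**SGD on the same problem.** The noise lies in directions along which $f$ is constant. So SGD has the same function values as gradient descent. With unit step-size, these satisfy $f(x_{t+1})\le1/(2t)$ [19, Theorem 10.21]. In the example of Section 4, (1) gives $f(x_1)>\delta_0/2=1/12000$. Hence $12000$ steps halve the error.

## C Proof of Theorem 3.2 and Corollary 3.3

### C.1 Reduction to regret

Put $\beta=1-\alpha$. Then $\eta\lambda=\alpha\le\Lambda/T\le\frac12$ and $\beta^T=e^{-\Lambda}$. Define
$$B_t=\sqrt{(1-\beta^t)v_t}+(1-\beta^t)\epsilon,\qquad y_{t+1}=-\frac{m_t}{\lambda B_t},\qquad y_1=0.$$
Algorithm 1 then reads $x_{t+1}=\beta x_t+\alpha y_{t+1}$.

Let $\Delta_t=f(x_t)-f^*$. For $t\ge2$, convexity gives
$$\Delta_t-\beta\Delta_{t-1}\le\langle\nabla f(x_t),\ \beta(x_t-x_{t-1})+\alpha(x_t-x^*)\rangle=\alpha\langle\nabla f(x_t),y_t-x^*\rangle.$$
For $t=1$, we have $\Delta_1\le1$ and $\langle\nabla f(x_1),x_1\rangle\le1$. Hence $\Delta_1\le1+\alpha\langle\nabla f(x_1),y_1-x^*\rangle$.

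Since $y_t$ is determined by $z_1,\dots,z_{t-1}$, unrolling the recursion gives
$$\mathbb E\Delta_T\le\beta^{T-1}+\mathbb E\,\mathcal R,\qquad\mathcal R=\sum_{t=1}^T\alpha\beta^{T-t}\langle g_t,y_t-x^*\rangle.\tag{10}$$

### C.2 Deterministic estimations

**Lemma C.1.** On every sample path,
$$\mathcal R\le\lambda+\frac1\lambda\Big(10\alpha d+8\sqrt{\alpha d}\,(1+\alpha T)\beta^T\Big).$$

*Proof.* Fix a coordinate and omit its index. Let $\Psi_t=m_t^2/(2\lambda B_t)$ and $\Psi_0=0$, and put
$$E_t=\alpha g_ty_t+\Psi_t-\beta\Psi_{t-1}.$$
The contribution of this coordinate to $\mathcal R$ equals
$$\sum_t\beta^{T-t}E_t-\Psi_T-m_Tx^*\le\sum_t\beta^{T-t}E_t+\lambda(x^*)^2,\tag{11}$$
where we completed the square and used $B_T\le2$.

**One step.** For $t=1$ we have $\lambda E_1=\alpha^2g_1^2/(2B_1)$. For $t\ge2$, put $B'=\beta B_{t-1}\le B_t$ and $q=m_{t-1}/B_{t-1}$. Cauchy–Schwarz gives $|q|\le1$. Substituting $m_t=qB'+\alpha g_t$, we obtain
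$$\lambda E_t=\frac{\alpha^2g_t^2}{2B_t}+\Big(1-\frac{B'}{B_t}\Big)\Big(-\alpha g_tq-\frac{q^2B'}2\Big).$$
The last bracket is at most $\alpha^2g_t^2/(2B')$, and it is also at most $\alpha|g_t|$. Therefore
$$\lambda E_t\le\min\Big\{\frac{\alpha^2g_t^2}{2B'},\ \ \frac{\alpha^2g_t^2}{2B_t}+\alpha|g_t|\Big\}.$$

Let $J=\{2\le t\le T:\ \alpha g_t^2>4\beta v_{t-1}\}$. If $t\ge2$ and $t\notin J$, then $v_t\le5v_{t-1}$. Also $1-\beta^t\le2(1-\beta^{t-1})$. So $B_t\le\sqrt{10}\,B_{t-1}\le8B'$. In all cases,
$$\lambda E_t\le\frac{4\alpha^2g_t^2}{B_t}+\alpha|g_t|\,\mathbf 1\{t\in J\}.\tag{12}$$

**The steps in $J$.** If $s<t$ and $t\in J$, then $g_t^2>4\beta^{t-s}g_s^2$. Hence $\beta^{T-t}|g_t|>2\beta^{T-s}|g_s|$. These quantities more than double along $J$ and are at most $1$, so
$$\sum_{t\in J}\beta^{T-t}\alpha|g_t|\le2\alpha.\tag{13}$$

**The main sum.** Put $D_t=\sqrt{v_t}-\beta\sqrt{v_{t-1}}\ge0$. When $v_t>0$,
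$$\frac{\alpha g_t^2}{\sqrt{v_t}}=\frac{v_t-\beta v_{t-1}}{\sqrt{v_t}}\le2D_t,$$
and when $v_t=0$ we have $g_t=0$. Moreover,
$$\frac1{\sqrt{1-\beta^t}}=\sqrt{1-\beta^t}+\frac{\beta^t}{\sqrt{1-\beta^t}}\le1+\frac{\beta^t}{\sqrt\alpha}.$$
It follows that
$$\sum_t\beta^{T-t}\frac{\alpha^2g_t^2}{B_t}\le2\alpha\sum_t\beta^{T-t}D_t+2\sqrt\alpha\,\beta^T\sum_tD_t=2\alpha\sqrt{v_T}+2\sqrt\alpha\,\beta^T\Big(\sqrt{v_T}+\alpha\sum_{t<T}\sqrt{v_t}\Big).\tag{14}$$

Combine (11)–(14) and sum over the coordinates. The claim follows from $\|x^*\|\le1$ and $\sum_i\sqrt{v_{t,i}}\le\sqrt d$, where the latter is a consequence of (A3). ∎

### C.3 Proof of the main results

*Proof of Theorem 3.2.* Insert Lemma C.1 into (10), with $\lambda=\sqrt{\alpha d}$. Since $\beta^{T-1}\le2\beta^T$,
$$\mathbb E\Delta_T\le10(1+\alpha T)\beta^T+11\sqrt{\alpha d}.$$
Now use $\alpha T\le\Lambda$ and $\beta^T=e^{-\Lambda}$. ∎

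*Proof of Corollary 3.3.* For $\Lambda>0$, the tuning of Theorem 3.2 has $\eta,\lambda\le1$, so it gives the upper bound. For $\Lambda=0$, let the step-size tend to zero and use $\Delta_1\le1$.

For the lower bound, apply Theorem 3.1 with $S=T$ and $\bar\epsilon=\epsilon$, and add unused coordinates to reach dimension $d$. Here $K\le12\log T$ and $Se^\Lambda\le T^2$. So the condition on $\bar\epsilon$ holds, and the last factor in (1) is at least $e^{-3}$. This gives the term $e^{-\Lambda}/(1+\Lambda)$.

The term $T^{-1/2}$ is the classical two-point bound [8]. Take $x_1=0$, $\gamma=1/(4\sqrt T)$ and
$$f_\pm(x)=\gamma\Big(\sqrt{1+(x\mp\tfrac12)^2}-1\Big),$$
with an oracle that returns a sign of mean $f_\pm'(x)$. Each query contributes at most $5\gamma^2$ to the Kullback–Leibler divergence between the two transcripts. By Pinsker's inequality, their total variation distance is at most $\frac25$. Since $f_++f_-\ge\gamma/5$ everywhere, every algorithm has expected error at least $3\gamma/50$ on one of the two problems. ∎

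## D Proof of Theorem 4.1

The lower bound is Theorem 3.1 with $\Lambda=0$, $S=T$ and $\bar\epsilon=\epsilon$, because $35\sqrt6<86$.

For the upper bound, let $\epsilon\le1$ and $\lambda=0$. Put $\alpha=1-\beta_1=T^{-1/2}$ and $\gamma=T^{-3/4}\le\frac12$. The update is
$$x_{t+1}=x_t-\gamma P_t\hat m_t,\qquad P_t=\operatorname{diag}\Big(\frac\epsilon{\sqrt{\hat v_t}+\epsilon}\Big).$$
The diagonal entries of $P_t$ lie in $[1/\rho,1]$, where $\rho=1+1/\epsilon$. In particular, every step has length at most $\gamma$.

### D.1 Probabilistic estimations

Let $e_t=\hat m_t-\nabla f(x_t)$. The weights in $\hat m_t$ are at most $\alpha/(1-\beta_1^t)\le\alpha+1/t$, and their mean lag is at most $1/\alpha$.

Split $e_t$ into the averaged noise and the average of $\nabla f(x_s)-\nabla f(x_t)$. The first part is a weighted sum of martingale differences, so its second moment is at most $\alpha+1/t$. By (A4), the second part has norm at most $\gamma/\alpha=\sqrt\alpha$. Hence $\mathbb E\|e_t\|^2\le4\alpha+2/t$. With $\mathcal E=\frac\gamma2\sum_{t<T}\|e_t\|^2$, this gives
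$$\mathbb E\,\mathcal E\le\gamma(2\alpha T+1+\log T)\le4T^{-1/4}.\tag{15}$$

### D.2 Deterministic estimations

Write $\|x\|_P^2=\langle x,Px\rangle$. We have
$$2\langle\nabla f(x_t),P_t\hat m_t\rangle=\|\nabla f(x_t)\|_{P_t}^2+\|\hat m_t\|_{P_t}^2-\|e_t\|_{P_t}^2.$$
Together with (A4) and $\gamma\le\frac12$, this gives
$$f(x_{t+1})\le f(x_t)-\frac\gamma{2\rho}\|\nabla f(x_t)\|^2-\frac{\|x_{t+1}-x_t\|^2}{4\gamma}+\frac\gamma2\|e_t\|^2.\tag{16}$$

With $\Delta_t=f(x_t)-f^*$, define
$$\phi_t=\Delta_t+\frac\gamma2\sum_{s=t}^{T-1}\|e_s\|^2,\qquad r_t=1+\sum_{s<t}\|x_{s+1}-x_s\|,\qquad\kappa=\frac1{\sqrt{8\rho}}\in\Big[\frac{\sqrt\epsilon}4,\frac14\Big].$$
By (16), $\phi_t$ is non-increasing. Also $\phi_T=\Delta_T$ and $r_t\ge\|x_t-x^*\|$.

Consider a sample path on which $\Delta_T>2\mathcal E$. Then $\Delta_t\ge\phi_t/2$ for all $t\le T$, and $\phi_1\le2\Delta_1\le1$. Convexity gives $\|\nabla f(x_t)\|\ge\phi_t/(2r_t)$. So (16) yields
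$$\phi_t-\phi_{t+1}\ge\frac{\gamma\kappa^2\phi_t^2}{r_t^2}+\frac{(r_{t+1}-r_t)^2}{4\gamma}.\tag{17}$$

We use (17) in two ways. First, by the AM–GM inequality, its right side is at least $\kappa\phi_t(r_{t+1}-r_t)/r_t$. Thus $\phi_{t+1}\le\phi_t(r_t/r_{t+1})^\kappa$, and
$$\Delta_T\le r_T^{-\kappa}.$$
Second, keeping only its first term gives $1/\phi_{t+1}-1/\phi_t\ge\gamma\kappa^2/r_T^2$. Thus
$$\Delta_T\le\frac{r_T^2}{\gamma\kappa^2(T-1)}\le\frac{2r_T^2}{\kappa^2T^{1/4}}.$$
Eliminating $r_T$ between the two bounds, we obtain
$$\Delta_T\le\Big(\frac2{\kappa^2T^{1/4}}\Big)^{\kappa/(2+\kappa)}\le2T^{-\kappa/9}\le2T^{-\sqrt\epsilon/36}.$$

### D.3 Proof of the main result

By Appendix D.2, every sample path satisfies $\Delta_T\le2\mathcal E+2T^{-\sqrt\epsilon/36}$. Taking expectations and using (15),
$$\mathbb Ef(x_T)-f^*\le8T^{-1/4}+2T^{-\sqrt\epsilon/36}\le10\,T^{-\sqrt\epsilon/36}.\qquad∎$$
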